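\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\Scl}{\Sigma_{\mathrm{cl}}}
\newcommand{\cost}{\mathrm{cost}^*}

\title{Entropy and Universal Low Complexity Compression\\
of Sparse Marked Graphs with Short Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bordenave--Caputo entropy is the optimal compression rate for sparse
graphs that look locally like trees. It equals $-\infty$ as soon as short
cycles have positive density, as they do in social networks. We extend the
theory to graphs whose local weak limit is chordal, so that cliques of
unbounded size may overlap. Under an $L\log L$ condition on the degrees, the
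optimal code length is $c\log n+n\Scl+o(n)$. Here
$c=\#\text{edges}-\#\text{triangles}+\#K_4-\cdots$, and $\Scl$ is an explicit
function of the limit. We give a deterministic, parameter-free code attaining
both terms. Up to logarithmic factors, encoding takes the usual time for listing
triangles and decoding takes linear time. For an arbitrary limit, the
coefficient of $n\log n$ in the length of the same code is at most the cost of
the Bernoulli graphing. This is optimal for strongly treeable limits, which
include those of Euclidean spatial networks.
\end{abstract}

\section{Introduction}

Delgosha and Anantharam \cite{DA23} gave a near-linear time code for sparse
marked graphs. If a sequence of graphs with $n$ vertices and $m$ edges converges
locally to a random tree with law $\mu$, their code length approaches the
optimal value $m\log n+n\Sigma(\mu)+o(n)$. The constant $\Sigma(\mu)$ is the
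Bordenave--Caputo (BC) entropy. They also ran the code on social networks, and
pointed out that their theorem says nothing about such data, because the
clustering coefficients are large.

For clustered graphs even the leading term $m\log n$ is wrong. A graph assembled
from cliques of size $k$, with no two sharing an edge, can be described with
about $(2/k)\,m\log n$ nats. This paper determines what should replace $m$ and
$\Sigma$, and how to attain the answer efficiently without knowing the source.

\subsection{Prior work}

The BC entropy was introduced in \cite{BC} and extended to marked graphs in
\cite{DA19}. Its operational meaning comes from \cite{DA20}, where a graph is
encoded by its index among the graphs with the same local statistics. That
procedure is not efficient. In all of these works the entropy is finite only on
trees.

Clustered random graphs are usually built by placing small motifs at random
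\cite{BJR,KN}. Wegner and Olhede \cite{WO} computed entropies of such ensembles
under constraints on motif counts and motif degrees. In the sparse regime two
motifs typically share at most one vertex.

Related counting problems occur in ergodic theory. Bowen's $f$-invariant
\cite{Bow} is the analogue of the BC entropy for actions of a free group. It
extends to virtually free groups \cite{Sew} and is invariant under bounded orbit
equivalence \cite{BL}. At the coarser scale $n\log n$, Dykema, Kerr and Pichot
\cite{DKP} counted the finite models of a measured equivalence relation. They
showed that the exponent is at most the cost \cite{Gab}, with equality in the
treeable case. See also \cite{El,EL}.

\subsection{Our Contribution}

Our main result, Theorem~\ref{thm:main}, gives an entropy formula, an efficient
universal code and a matching converse for chordal limits. This class contains
all trees. It also contains the limits of sparse random intersection graphs,
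configuration models of cliques, Newman--Watts small worlds, random $k$-trees,
and powers of locally tree-like graphs, such as their full triadic closure.
Corollary~\ref{cor:completion} adds arbitrary bounded motifs.

The result rests on a counting formula in the style of Whittle's formula for
Markov types \cite{Wh}. Classify cliques by their depth $h$ neighborhoods.
Suppose that class $\tau$ occurs $N_\tau$ times, has $a_\tau$ automorphisms, and
has a common neighborhood with $\kappa_\tau$ components. If the neighborhoods
are chordal and have bounded degree, the number of labeled graphs with
approximately these counts is
\[
 n!\,\prod_\tau\bigl(N_\tau!\,a_\tau^{N_\tau}\bigr)^{\kappa_\tau-1}\,e^{o(n)}.
\]

Theorem~\ref{thm:cost} treats every limit, to first order. Its counting content
is a version for marked graphs of the results of \cite{DKP}. The new point is
that one efficient code attains the bound for all limits at once.

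Several ingredients are borrowed. Clique trees are classical \cite{Gol}, and
local constructions of them appear in \cite{HL,AK}. Locally chordal graphs are
studied in \cite{AKK}. Our lower bound adapts the typed configuration model of
\cite{BC}. We break symmetries with auxiliary colors and then recover their
cost, in the spirit of bits-back coding \cite{HC}.

\subsection{Notational Conventions}

We write $[n]=\{1,\dots,n\}$. Logarithms are natural, $0\log0=0$, and lengths
are in nats. Running times count operations on words of $O(\log n)$ bits.
Implied constants may depend on the mark sets and on parameters held fixed, but
not on $n$.

\subsection{Structure of the document}

Section~\ref{sec:prelim} contains definitions and Section~\ref{sec:results}
states the results. Section~\ref{sec:alg} describes the code.
Section~\ref{sec:opt} proves its optimality using a counting statement, which is
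proved in Section~\ref{sec:config}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and Local Weak Convergence}

Graphs are simple and locally finite. As in \cite{DA23}, each vertex and each
end of an edge carries a mark from a fixed finite set, and isomorphisms preserve
marks. We write $m(G)$ for the number of edges, and $B_h(S)$ for the subgraph
induced on the vertices within distance $h$ of $S$.

For finite $G$, let $U(G)$ be the law of the component of a uniform vertex $o$,
rooted at $o$. Weak convergence of such laws is taken in the local topology and
is metrized by the L\'evy--Prokhorov distance $d_{\rm LP}$. A law $\mu$ is
\emph{unimodular} if it satisfies the mass transport principle
$\E\sum_v f(G,o,v)=\E\sum_v f(G,v,o)$ for all measurable, isomorphism invariant
$f\ge0$. Every limit of finite graphs is unimodular \cite{AL}. Put
\[
 \deg(\mu)=\E_\mu\deg(o),\qquad
 \Lambda(\mu)=\E_\mu\bigl[\deg(o)\log(1+\deg(o))\bigr].
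\]

Let $G_n$ be a graph on $[n]$, where $n$ runs through any infinite set. We write
$G_n\to\mu$ if $U(G_n)$ converges weakly to $\mu$ and
$m(G_n)/n\to\deg(\mu)/2<\infty$. We say that $G_n\to\mu$ \emph{in $L\log L$} if
moreover $\Lambda(U(G_n))\to\Lambda(\mu)<\infty$. These conditions make $\deg$,
respectively $\deg\log(1+\deg)$, uniformly integrable. For sets $\mF_n$ of
graphs, $\mF_n\to\mu$ means that $G_n\to\mu$ for every choice of $G_n\in\mF_n$.

Let $\mu^\delta$ be the law of the root component after deleting all edges at
vertices of degree greater than $\delta$. It is unimodular if $\mu$ is. As
$\delta\to\infty$, it converges weakly to $\mu$ and
$\Lambda(\mu^\delta)\to\Lambda(\mu)$.

\subsection{Chordal Graphs}

Cliques are always nonempty. The \emph{link} of a clique $C$ is the subgraph
induced on the vertices outside $C$ that are adjacent to all of $C$. Let
$\kappa(C)$ be its number of components, so that $\kappa(C)=0$ exactly when $C$
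is maximal.

A graph is \emph{chordal} if it has no induced cycle of length at least four. A
nonempty finite chordal graph has a vertex whose neighbors are pairwise adjacent
\cite{Gol}. Removing such vertices one at a time shows that, in a finite chordal
graph,
\begin{equation}\label{eq:euler}
 \sum_{F\text{ clique}}(-1)^{|F|-1}=\text{number of components}.
\end{equation}

Call a vertex \emph{regular} if its link is chordal, and call a graph
\emph{locally chordal} if all its vertices are regular. For any finite graph
$G$, let $k_j(G)$ be the number of cliques consisting of $j$ regular vertices,
and define
\begin{equation}\label{eq:c}
 c(G)=m(G)-k_3(G)+k_4(G)-k_5(G)+\cdots .
\end{equation}

\begin{lem}\label{lem:euler}
Let $G$ be locally chordal. With $C,F$ ranging over cliques, the following hold.
\begin{enumerate}
\item For every clique $D$, $\sum_{C\supseteq D}(1-\kappa(C))=1$.
\item For every finite vertex set $B$,
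 $\sum_{C:\,C\cap B\ne\emptyset}(1-\kappa(C))=\sum_{F\subseteq B}(-1)^{|F|-1}$.
 In particular, if $G$ has $n$ vertices, then $c(G)=n+\sum_C(\kappa(C)-1)$.
\item If $G$ is finite and its vertices are ordered, then $c(G)$ is the sum over
 $v$ of the number of components induced by the neighbors of $v$ that precede
 $v$.
\end{enumerate}
\end{lem}

\begin{proof}
The link of every clique is chordal, so \eqref{eq:euler} gives
$1-\kappa(C)=\sum_{F\supseteq C}(-1)^{|F|-|C|}$. Substitute this and sum over
$C$ first. In part 1, only $F=D$ survives. In part 2, the inner sum is the
alternating sum over all subsets of $F$, which is zero, minus the one over the
subsets of $F\setminus B$. It therefore equals $(-1)^{|F|-1}$ if $F\subseteq B$,
and zero otherwise. For part 3, group the cliques in \eqref{eq:c} by their last
vertex and apply \eqref{eq:euler}.
\end{proof}

In any finite graph $G$, the regular vertices induce a locally chordal graph
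$G_{\rm reg}$, and
\begin{equation}\label{eq:reg}
 c(G)=c(G_{\rm reg})+\#\{\text{edges with an irregular endpoint}\}.
\end{equation}
Thus $0\le c(G)\le m(G)$, and $c(G)=m(G)$ if $G$ has no triangles.

\subsection{The Clique Entropy}

Fix $h\ge1$. The \emph{type} of a clique $C$ is the isomorphism class $\tau$ of
the pair $(B_h(C),C)$. It determines the number $\kappa_\tau=\kappa(C)$, the
number $b_\tau$ of vertices of $B_h(C)$, and the number $a_\tau$ of
automorphisms of $B_h(C)$ that map $C$ to itself. It also determines the types
of the subcliques of $C$. For a unimodular $\mu$ of bounded degree, define
\begin{equation}\label{eq:J}
 p_\tau=\E_\mu\sum_{C\ni o}\frac{\mathbf 1[C\text{ has type }\tau]}{|C|},
 \qquad
 J_h(\mu)=-1+\sum_\tau(\kappa_\tau-1)\,p_\tau\log\frac{a_\tau p_\tau}{e}.
\end{equation}
The sum is finite. If $G_n\to\mu$ with uniformly bounded degrees, then $G_n$ has
$np_\tau+o(n)$ cliques of type $\tau$.

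For $\mu$ with $\Lambda(\mu)<\infty$, let $\mathcal G_n(\mu,\epsilon)$ consist
of the marked graphs $G$ on $[n]$ with $d_{\rm LP}(U(G),\mu)<\epsilon$ and
$|\Lambda(U(G))-\Lambda(\mu)|<\epsilon$. Define
\[
 \overline\Sigma_{\rm cl}(\mu)=\lim_{\epsilon\downarrow0}\limsup_{n\to\infty}
 \frac1n\log\sum_{G\in\mathcal G_n(\mu,\epsilon)}n^{-c(G)},
\]
and define $\underline\Sigma_{\rm cl}(\mu)$ in the same way with $\liminf$. When
these agree, their common value is the \emph{clique entropy} $\Scl(\mu)$.

\subsection{Cost}

Let $\mu$ be unimodular with $\deg(\mu)<\infty$, and give the vertices
independent uniform weights in $[0,1]$. A \emph{rewiring} is a measurable,
isomorphism invariant rule, not depending on the root, that almost surely turns
the weighted graph into a connected graph $T$ on the same vertex set. Put
\[
 \cost(\mu)=\inf_T\tfrac12\,\E\deg_T(o).
\]
This is the cost of the Bernoulli graphing of $\mu$. We call $\mu$
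\emph{strongly treeable} if some rewiring of finite mean degree is almost surely
a tree.

\section{Problem Statement and Main Results}\label{sec:results}

For each $n$, known to both sides, we seek a prefix-free code for all marked
graphs on $[n]$. The encoder sees only the graph. Let $\ell(G)$ be the length of
the codeword that the code of Section~\ref{sec:alg} assigns to $G$. This code is
deterministic and has no parameters. Put
\[
 w(G)=n+\sum_{uv\in E(G)}\min\{\deg u,\deg v\}.
\]
This quantity is always $O(n+m^{3/2})$, and it is $O(n)$ when the degrees have
bounded second moment.

\begin{thm}\label{thm:main}
Let $\mu$ be unimodular and supported on chordal marked graphs, with
$\Lambda(\mu)<\infty$.
\begin{enumerate}
\item \textbf{(Entropy)} The clique entropy exists in $[-\infty,\infty)$, and
\[
 \Scl(\mu)=\lim_{\delta\to\infty}\lim_{h\to\infty}J_h(\mu^\delta).
\]
The inner limit is also the infimum over $h$.
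\item \textbf{(Achievability)} If $G_n\to\mu$ in $L\log L$, then
\[
 \limsup_{n\to\infty}\frac{\ell(G_n)-c(G_n)\log n}{n}\le\Scl(\mu).
\]
\item \textbf{(Converse)} If $\Scl(\mu)>-\infty$, there are sets $\mF_n$ of
marked graphs on $[n]$ such that $\mF_n\to\mu$ in $L\log L$, the function $c$
has a constant value $c_n$ on $\mF_n$, and
\[
 \log|\mF_n|\ge c_n\log n+n\Scl(\mu)-o(n).
\]
Hence no lossless code improves on part 2, even if it is designed for $\mu$.
\item \textbf{(Computational Complexity)} For every input $G$, encoding takes
time $w(G)\log^{O(1)}n$ and decoding takes time $(n+m(G))\log^{O(1)}n$.
\end{enumerate}
\end{thm}

The graphs $G_n$ themselves need not be chordal or locally chordal. On trees,
$\Scl$ is the BC entropy (Remark~\ref{rem:BC}).

For example, let each vertex lie in $d$ cliques of size $k\ge2$, joined at
single vertices in a tree-like way. Only two types contribute to \eqref{eq:J}.
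Vertices have $p=1$, $\kappa=d$ and $a=d!\,\gamma^d$, where $\gamma$ counts the
automorphisms of one depth $h$ branch at a vertex. Maximal cliques have $p=d/k$,
$\kappa=0$ and $a=k!\,((d-1)!\,\gamma^{d-1})^k$. The powers of $\gamma$ cancel,
leaving
\[
 \Scl=\frac{d(k-1)}k\log\frac de-\frac dk\log(k-1)!-\log d!.
\]

Other limits become chordal after edges are added. A \emph{local completion}
$\Phi$ is a rule on graphs of degree at most $\delta$ which, for some $r$, joins
certain nonadjacent pairs $u,v$ at distance at most $r$ by edges with a new
mark. The decision depends only on the isomorphism class of
$(B_r(\{u,v\}),\{u,v\})$.

\begin{cor}\label{cor:completion}
Let $\mu$ be unimodular with degrees at most $\delta$, and let $\Phi$ be a local
completion such that $\Phi\mu$ is supported on chordal graphs. Then parts 2 and
3 of Theorem~\ref{thm:main} hold for graphs of degree at most $\delta$, with
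$c(\Phi G)$ in place of $c(G)$ and $\Scl(\Phi\mu)$ in place of $\Scl(\mu)$. The
encoder is not told $\Phi$.
\end{cor}

If the $2$-connected blocks under $\mu$ have at most $r$ vertices, one can join
all pairs that lie on a common cycle of length at most $r$. So the corollary
applies to motifs of any shape.

\begin{thm}\label{thm:cost}
Let $\mu$ be any unimodular law with $\deg(\mu)<\infty$.
\begin{enumerate}
\item If $G_n\to\mu$, then $\limsup_n \ell(G_n)/(n\log n)\le\cost(\mu)$.
\item If $\mu$ is strongly treeable, there are sets $\mF_n\to\mu$ with
 $\log|\mF_n|\ge(\cost(\mu)-o(1))\,n\log n$.
\item If $G_n\to\mu$ and $\mu$ is supported on infinite graphs, then $G_n$ has
 $n^{(1-o(1))n}$ distinct relabelings. So part 1 is also optimal for such $\mu$
 when $\cost(\mu)=1$.
\end{enumerate}
\end{thm}

Hyperfinite laws are strongly treeable (see \cite{AL,KM}). They include the
limits of stationary spatial models in $\mathbb R^d$ with finite mean degree,
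such as random geometric graphs.

\begin{rem}
We do not determine the optimal rate for every limit. Outside the cases in
Theorem~\ref{thm:cost}, we claim only that $\cost(\mu)$ is achievable. The
authors of \cite{DKP} did not expect their counting exponent and the related
invariants to equal the cost in general. It is also now known that the Bernoulli
cost can exceed the cost of other free actions of the same group \cite{OAI}.
\end{rem}

\section{Steps of the Universal Compression Algorithm}\label{sec:alg}

Sections~\ref{sec:trunc}--\ref{sec:explore} describe a \emph{clique scheme} with
fixed parameters $\delta,h,K$. Section~\ref{sec:rewire} describes a second
family of schemes, and Section~\ref{sec:combine} combines them all.

\subsection{Encoding Heavy and Irregular Vertices}\label{sec:trunc}

List the triangles of $G$ and test each vertex link for chordality. The test
takes time linear in the size of the link \cite{Gol}, so this takes time
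$O(w(G)\log n)$. A regular vertex is \emph{light} if its degree is at most
$\delta$, and \emph{heavy} otherwise. Let $G^\delta$ be the graph on $[n]$ that
keeps only the edges between light vertices. It is locally chordal. Put
$m^*=m(G)-m(G^\delta)$.

\begin{prop}\label{prop:trunc}
A decoder that knows $G^\delta$ can recover $G$ from
\[
 \bigl(c(G)-c(G^\delta)\bigr)\log n
 +O\Bigl(m^*\log\bigl(2+\tfrac n{m^*}\bigr)
 +\sum_{v:\,\deg v>\delta}\deg v\,\log(1+\deg v)+\log n\Bigr)
\]
nats. The implied constant depends only on the mark sets.
\end{prop}

\begin{proof}
Order the regular vertices by increasing degree in $G$, breaking ties by label.
For each heavy $v$, and each component $A$ induced by its earlier regular
neighbors, choose one edge from $v$ to $A$ and call it an \emph{anchor}. Let $Q$
consist of the anchors and the edges with an irregular endpoint. Light vertices
come first, so \eqref{eq:reg} and Lemma~\ref{lem:euler}(3) give
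$|Q|=c(G)-c(G^\delta)\le m^*$.

Send $Q$ as a set of ordered pairs, each with a bit indicating whether it is an
anchor. Apart from $O(\log n)$ nats for its size, this takes
\[
 \log\binom{2n^2}{|Q|}\le|Q|\log n+|Q|\log\frac{2en}{|Q|}.
\]
Send also the degree of each heavy vertex from which an anchor starts. The
decoder can now process these vertices in order.

When it reaches $v$, the decoder knows the graph induced on the earlier regular
vertices. Describe each $A$ by a depth-first traversal of a spanning tree of
$A$, starting from the end of its anchor. Every earlier vertex has degree at
most $\deg v$, so this takes $O(\log(1+\deg v))$ nats per vertex of $A$.
Finally, send the marks of the $m^*$ edges.
\end{proof}

\subsection{Coloring the Vertices}\label{sec:color}

Call a graph \emph{rigid} if its vertex marks include colors, from a finite
ordered set, such that distinct vertices within distance $2h+1$ have distinct
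colors. All vertices of $B_h(C)$ then have distinct colors, so $a_\tau=1$.

Let $t=t(\delta,h)$ bound the size of a ball of radius $2h+1$ when degrees are
at most $\delta$, and let $K>t$ be prime. Suppose that each vertex has a
\emph{base color} $\beta(v)\in\mathbb F_K$. Say that $v$ \emph{clashes} if
another vertex within distance $2h+1$ has the same base color. Give $v$ the
color $(\beta(v),0)$ if it does not clash. Give the clashing vertices colors
$(\beta(v),j)$, choosing $j\in[t]$ greedily so that the graph becomes rigid.

We need base colors that look independent but have a short description. Let $Y$
be the vector that lists the number of clashing vertices of $G^\delta$ and the
number of its cliques of each type, with base colors counted as marks.

\begin{lem}\label{lem:hash}
In time $O(n)$ one can find base colors such that $Y$ is within $O(\sqrt n)$ of
its expectation under independent uniform base colors. They can be described
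with $\lceil n/K\rceil\, t\,\lceil\log_2K\rceil$ bits.
\end{lem}

\begin{proof}
Divide $[n]$ into blocks of at most $K$ consecutive labels. Give the $x$th label
of block $i$ the base color $P_i(x)$, where $P_i$ is a polynomial over
$\mathbb F_K$ of degree less than $t$. If the $P_i$ are independent and uniform,
any $t$ vertices receive independent uniform base colors. Each coordinate of $Y$
is a sum of terms involving at most $t$ vertices, so $\E Y$ is the required
expectation.

Let $Y_i=\E[Y\mid P_1,\dots,P_i]$. A block affects $O(1)$ terms, so
$Y_i-Y_{i-1}$ is bounded and can be computed in constant time. It has mean zero
over $P_i$. We can therefore choose $P_i$ with
$\langle Y_i-Y_{i-1},Y_{i-1}-Y_0\rangle\le0$. These choices give
$\|Y-\E Y\|^2\le\sum_i\|Y_i-Y_{i-1}\|^2=O(n)$.
\end{proof}

The encoder sends the polynomials $P_i$.

\subsection{The Junction Graph}\label{sec:junction}

Let $X$ be rigid and locally chordal. Order cliques lexicographically by their
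color sets. For a nonmaximal clique $C$, order the components of its link by
least color. Let $M_j(C)$ be the first maximal clique that contains $C$ and
meets the $j$th component.

The \emph{junction graph} $H(X)$ has the maximal cliques of $X$ as its
\emph{nodes}, each carrying its type. For each clique $C$, of type $\tau$ say,
and each $j$ with $2\le j\le\kappa(C)$, it has an edge from $M_1(C)$ to
$M_j(C)$. This edge has \emph{label} $C$ and \emph{class} $(\tau,j)$.

The two ends of an edge are called \emph{ports}. One is outgoing and one is
incoming, and ports of the same class and opposite directions are
\emph{compatible}. The type of a node determines its list of ports. Indeed, it
determines the type of each subclique $C$, and $M_j(C)$ can be found inside
$B_1(C)$.

\begin{lem}\label{lem:tree}
For a clique $D$, let $H_D$ consist of the nodes containing $D$ and the edges
whose labels contain $D$. Ignoring directions, $H_D$ is a tree.
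\end{lem}

\begin{proof}
We prove connectedness by downward induction on $D$. If $D$ is maximal, $H_D$ is
a single node. Otherwise, every node of $H_D$ lies in $H_{D\cup\{x\}}$ for some
$x$ in the link of $D$, and these graphs are connected. If $x,y$ are adjacent in
the link, then $H_{D\cup\{x\}}$ and $H_{D\cup\{y\}}$ share a node. So the nodes
meeting one component of the link are connected to each other, and the edges
labeled $D$ join the different components.

The number of nodes of $H_D$ minus its number of edges is
$\sum_{C\supseteq D}(1-\kappa(C))$. This equals $1$ by Lemma~\ref{lem:euler}(1).
\end{proof}

Given any matching of compatible ports on a collection of typed nodes, we
\emph{glue} it as follows. Take a separate copy of the marked clique of each
node. For each edge, and each color in its label, identify the vertices of that
color at the two ends. Lemma~\ref{lem:tree} with $D=\{v\}$ shows that gluing
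$H(X)$ returns $X$ up to isomorphism.

\subsection{Encoding the Junction Graph}\label{sec:explore}

The scheme finishes by applying the next proposition to the colored graph
$G^\delta$.

\begin{prop}\label{prop:explore}
Let $X$ be a rigid, locally chordal graph on $[n]$ with degrees at most
$\delta$. Let it have $N_\tau$ cliques of type $\tau$ and $n_i$ vertices of base
color $i$. If the decoder knows the base colors, then $X$ can be encoded with
\[
 \sum_i\log n_i!+\sum_\tau(\kappa_\tau-1)\log N_\tau!+O(\log n)
\]
nats. Encoding and decoding take time $O(n\log n)$.
\end{prop}

\begin{proof}
For each $v\in[n]$, add to $H(X)$ a leaf named $v$. Join it to the first maximal
clique containing $v$, by an edge whose class is the base color of $v$. The
ports of a node are still determined by its type. The enlarged graph determines
$X$ together with its labels. Each of its components contains a named leaf, by
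Lemma~\ref{lem:tree}.

Send the numbers $N_\tau$, and then explore the enlarged graph. At the start,
exactly the named leaves are discovered. At each step, take the first unmatched
port that has been discovered. Let $R$ be the number of unmatched ports
compatible with it, discovered or not. Report its partner in one of two ways.
\begin{itemize}
\item If the partner has been discovered, say which port it is. Assign this
 report probability $1/R$.
\item Otherwise, give the type $\sigma$ of the partner's node and the position
 of the port in that type. Assign this report probability $u_\sigma/R$, where
 $u_\sigma$ is the number of undiscovered nodes of type $\sigma$. The node and
 its ports are now discovered.
\end{itemize}
The decoder can compute these probabilities, and they sum to one.

Over the whole exploration, a class with $N$ edges contributes $N!$ to the
denominator. A node type $\sigma$ contributes $N_\sigma!$ to the numerator. Node
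types are the types with $\kappa_\sigma=0$, so the product of the probabilities
is
\[
 \Bigl(\prod_i n_i!\,\prod_\tau N_\tau!^{\,\kappa_\tau-1}\Bigr)^{-1}.
\]

Keep the discovered unmatched ports in arrays, one for each class and direction.
Then each step takes constant time. There are $O(n)$ reports, with denominators
$O(n)$, so arithmetic coding \cite{WNC} with $O(\log n)$-bit registers loses
$O(1)$ nats in total.
\end{proof}

\subsection{Rewiring Schemes}\label{sec:rewire}

A \emph{rewiring scheme} has parameters $k$ and $\phi$. Let $G^{(k)}$ be $G$
with all edges at vertices of degree greater than $k$ deleted, and give each
vertex a weight of $k$ bits. The finite table $\phi$ defines a graph $T_\phi$ on
$[n]$. It decides whether to join $u,v$ at distance at most $k$ in $G^{(k)}$,
using the isomorphism class of their weighted $k$-neighborhood in $G^{(k)}$. The
degrees of $T_\phi$ are bounded in terms of $k$.

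An edge of $G$ is \emph{missed} if its ends are at distance greater than $k$ in
$T_\phi$. Let $W$ be $m(T_\phi)$ plus the number of missed edges. Then $W-m(G)$
is a sum of terms that each depend on $O(1)$ weights, and each weight affects
$O(1)$ terms. By the method of conditional expectations, the encoder finds in
linear time weights for which $W\le\E W$, the expectation being over independent
uniform weights.

It sends $T_\phi$ and the missed edges as plain sets of pairs. A set of $s$
pairs takes $s\log n+O(n+s)$ nats as an adjacency list. It then sends one
adjacency bit for each pair within distance $k$ in $T_\phi$, and all the marks.
The total length is at most
\begin{equation}\label{eq:rewire}
 (\E W)\log n+O(n+m(G)).
\end{equation}

\subsection{Combining the Schemes}\label{sec:combine}

Enumerate all clique schemes, all clique schemes preceded by a local completion,
and all rewiring schemes. A scheme with a completion rejects inputs that violate
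its degree bound. In Proposition~\ref{prop:trunc}, the set $Q$ can be sent by
sorting it and coding the gaps with a Golomb code, at an extra cost of $O(|Q|)$.
With this choice, there is an absolute constant $a$ such that each fixed scheme
encodes in time $O(w(G)\log^a n)$ and decodes in time $O((n+m(G))\log^a n)$.

The final encoder runs the first $\lceil\log n\rceil$ schemes and their
decoders. It allows $w(G)\log^{a+1}n$ steps for encoding and
$(n+m(G))\log^{a+1}n$ steps for decoding. Among the schemes that finish, and the
plain adjacency list, it picks the shortest output and prefixes an index. This
proves part 4 of Theorem~\ref{thm:main}. Every fixed scheme finishes in time
once $n$ is large, and $\ell(G)$ then exceeds its length by at most $O(\log n)$.

\section{Proof of Optimality}\label{sec:opt}

The lower bounds come from the following proposition, which is proved in
Section~\ref{sec:config}.

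\begin{prop}\label{prop:count}
Let $\nu$ be unimodular and supported on chordal marked graphs with degrees at
most $\delta$. Fix $h\ge1$ and $\gamma>0$. For all large $n$ there is a set
$\mF_n$ of marked graphs on $[n]$ with the following properties.
\begin{enumerate}
\item All members have the same number of cliques of each type $\tau$, and this
 number is $np_\tau+O(1)$. Apart from $O(1)$ isolated vertices, only types with
 $p_\tau>0$ occur.
\item With $c_n$ the common value of $c$ on $\mF_n$, we have
 $\log|\mF_n|\ge c_n\log n+n(J_h(\nu)-\gamma)$.
\end{enumerate}
\end{prop}

Both bounds also require the effect of coloring on $J_h$. For a vector $\hat p$
of densities of colored types, let $J(\hat p)$ be the expression in \eqref{eq:J}
with all $a_\tau$ equal to $1$.

\begin{lem}\label{lem:color}
Let $\nu$ be as in Proposition~\ref{prop:count}. Suppose that forgetting the
second color coordinates turns $\hat p$ into the type densities of $\nu$ with
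independent uniform base colors. Suppose also that the types containing a
nonzero second coordinate have total density $O(1/K)$. Then, with constants
independent of $K$,
\[
 J(\hat p)=J_h(\nu)+\log K+O\Bigl(\frac{\log K}K\Bigr).
\]
\end{lem}

\begin{proof}
Fix an uncolored type $\tau$ with $p_\tau>0$. Its automorphisms act freely on
the colorings by distinct base colors, so these colorings give
$K(K-1)\cdots(K-b_\tau+1)/a_\tau$ colored types. The conditional law of the
colored type given $\tau$ is within $O(1/K)$, in total variation, of the uniform
law on these. Both laws live on $K^{O(1)}$ points. The conditional law therefore
has entropy $b_\tau\log K-\log a_\tau+O(K^{-1}\log K)$. Substituting in
\eqref{eq:J} gives
\[
 J(\hat p)=J_h(\nu)+\log K\sum_\tau(1-\kappa_\tau)p_\tau b_\tau
 +O\Bigl(\frac{\log K}K\Bigr).
\]
By mass transport, the sum equals
$\E\sum_{C:\,C\cap B_h(o)\neq\emptyset}(1-\kappa(C))$. The ball $B_h(o)$ is
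connected and chordal, so this is $1$ by Lemma~\ref{lem:euler}(2) and
\eqref{eq:euler}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $G_n\to\mu$ in $L\log L$, and run the clique scheme with parameters
$\delta,h,K$. Regularity is a local property and holds everywhere under $\mu$.
Hence $G_n$ has $o(n)$ irregular vertices, and $G_n^\delta\to\mu^\delta$. By
uniform integrability,
\[
 \limsup_n m^*/n\le\E_\mu\bigl[\deg(o)\mathbf 1[\deg(o)>\delta]\bigr].
\]
The error term in Proposition~\ref{prop:trunc} is therefore at most
$\eta(\delta)n+o(n)$, where $\eta$ depends only on $\mu$ and $\eta(\delta)\to0$
as $\delta\to\infty$.

By Lemma~\ref{lem:hash}, every subsequential limit $\hat p$ of the colored type
densities of $G_n^\delta$ satisfies the hypotheses of Lemma~\ref{lem:color} with
$\nu=\mu^\delta$. Also $n_i=n/K+O(\sqrt n)$, so
$\sum_i\log n_i!=\log n!-n\log K+o(n)$. Along such a subsequence, Stirling's
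formula and Lemma~\ref{lem:euler}(2) turn the length in
Proposition~\ref{prop:explore} into
\[
 c(G_n^\delta)\log n+n\bigl(J(\hat p)-\log K\bigr)+o(n).
\]
The polynomials $P_i$ take $O(K^{-1}\log K)$ nats per vertex. Adding the three
parts and letting $K\to\infty$, we get
\[
 \limsup_n\frac{\ell(G_n)-c(G_n)\log n}n\le J_h(\mu^\delta)+\eta(\delta)
 \qquad\text{for all }\delta,h.
\]
Let $S$ be the supremum of the left side over all such sequences, with
$\sup\emptyset=-\infty$. Then $S<\infty$ and
\begin{equation}\label{eq:up}
 S\le\liminf_{\delta\to\infty}\,\inf_hJ_h(\mu^\delta).
\end{equation}

Next let $s<\overline\Sigma_{\rm cl}(\mu)$. For every $j$ there are arbitrarily
large $n$ with $\sum_{G\in\mathcal G_n(\mu,1/j)}n^{-c(G)}>e^{sn}$. By Kraft's
inequality, $\sum_Ge^{-\ell(G)}\le1$. So some $G\in\mathcal G_n(\mu,1/j)$ has
$\ell(G)>c(G)\log n+sn$. Choosing one such graph for each $j$, with increasing
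$n$, shows that $S\ge s$. Thus
\begin{equation}\label{eq:kraft}
 \overline\Sigma_{\rm cl}(\mu)\le S.
\end{equation}

Finally, fix $\epsilon>0$. For all large $\delta$ and $h$, the sets given by
Proposition~\ref{prop:count} for $\nu=\mu^\delta$ lie in
$\mathcal G_n(\mu,\epsilon)$ once $n$ is large. Hence
\begin{equation}\label{eq:low}
 \limsup_{\delta\to\infty}\limsup_{h\to\infty}J_h(\mu^\delta)
 \le\underline\Sigma_{\rm cl}(\mu).
\end{equation}

The quantities in \eqref{eq:up}, \eqref{eq:kraft} and \eqref{eq:low} are
therefore all equal. Applying this conclusion to $\mu^\delta$, which further
truncation at a higher level leaves unchanged, shows that
$\lim_hJ_h(\mu^\delta)$ exists and equals the infimum. This proves parts 1 and
2. For part 3, use the sets of Proposition~\ref{prop:count} along parameters
with $\delta,h\to\infty$, $\gamma\to0$ and $J_h(\mu^\delta)\to\Scl(\mu)$,
changing the parameters slowly enough with $n$. \qed

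\begin{rem}\label{rem:BC}
Suppose that $\mu$ is supported on trees and $\deg(\mu)>0$. The graphs in part 3
then have no triangles, so $c=m$ on them and $\Scl(\mu)\le\Sigma(\mu)$. For the
reverse inequality, modify Section~\ref{sec:trunc} by putting all $m^*$ edges in
$Q$. Since $c(G^\delta)+m^*\le m(G)$, the same calculation gives length at most
$m(G_n)\log n+n\Scl(\mu)+o(n)$ whenever $G_n\to\mu$. Kraft's inequality then
gives $\Sigma(\mu)\le\Scl(\mu)$.
\end{rem}

\subsection{Proof of Corollary~\ref{cor:completion}}

For achievability, apply the argument above to $\Phi G_n\to\Phi\mu$. The decoder
erases the new edges. For the converse, apply Proposition~\ref{prop:count} to
$\Phi\mu$ with $h\ge2r$. The property of being $\Phi G$, for a graph $G$ of
degree at most $\delta$, can be checked on balls of radius $2r$. It holds for
balls that occur under $\Phi\mu$ and for isolated vertices, so it holds for
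every member of $\mF_n$. Erasing the new edges is thus injective on $\mF_n$. As
$h\to\infty$, the resulting sets converge to $\mu$. \qed

\subsection{Proof of Theorem~\ref{thm:cost}}

\emph{Part 1.} Apply a rewiring scheme also to the limit graph, using the first
$k$ binary digits of the weights. Since $W-m(G)$ is a sum of bounded local
terms, $G_n\to\mu$ implies
\[
 \frac{\E W}n\longrightarrow
 \tfrac12\E\deg_{T_\phi}(o)+\tfrac12\E\,\#\{\text{missed edges at }o\}.
\]
By \eqref{eq:rewire}, it suffices to bring this limit close to
$\frac12\E\deg_T(o)$ for any given rewiring $T$ of finite mean degree.

Consider the $\sigma$-finite measure $\E\sum_v$ on weighted graphs with two
roots $o,v$. It is symmetric, by unimodularity. The edge set of $T$ has finite
measure, so it can be approximated in measure by symmetric finite unions of
cylinder sets. Here a cylinder specifies a finite connected neighborhood of the
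two roots and finitely many digits of its weights.

Evaluating a fixed cylinder in $G^{(k)}$ instead of $G$ changes it by a set
whose measure tends to zero as $k\to\infty$. Indeed, the cylinder selects
boundedly many $v$ for each $o$, and the two graphs agree near $o$ with
probability tending to one. We thus obtain schemes $(k_j,\phi_j)$ with
$k_j\to\infty$ and
\[
 \sum_j\E\deg_{T\triangle T_{\phi_j}}(o)<\infty .
\]
By the Borel--Cantelli lemma and mass transport, almost surely each edge of $T$
lies in $T_{\phi_j}$ for all large $j$. The ends of any edge of $G$ are joined
by a path in $T$, so that edge is eventually not missed. By dominated
convergence, the expected number of missed edges at $o$ tends to zero.

\emph{Part 2.} Let the rewiring $T$ be a tree of finite mean degree. Let $T_k$
consist of the edges of $T$ whose ends both have $T$-degree at most $k$. Let
$G_k$ consist of the edges of $G$ whose ends are within distance $k$ in $T_k$.
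Both graphs have bounded degree, and $T_k\uparrow T$ and $G_k\uparrow G$.

Call an edge of $T_k$ \emph{lost} if its ends are at distance greater than $k$
in $G_k$. Let $2\alpha_k$ be the mean degree of $T_k$, and let $2\lambda_k$ be
the mean number of lost edges at $o$. Then
$\alpha_k\to\frac12\E\deg_T(o)\ge\cost(\mu)$, and $\lambda_k\to0$ by dominated
convergence.

Color $T_k$ with finitely many colors that are distinct within distance $2k$,
greedily in the order of the weights. Add to each vertex mark its color and the
list of the colors of its neighbors in $G_k$, with the marks of the
corresponding edges. The root component is now a unimodular marked tree of
bounded degree. Apply Proposition~\ref{prop:count} to it with $h$ much larger
than $k^2$. We get at least $n^{(\alpha_k-o(1))n}$ marked graphs $T'$, and
reading the lists turns each $T'$ into a marked graph $G'$. For large $h$ and
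$n$, the law $U(G')$ is as close as we wish to that of $G_k$, and so is its mean
degree.

Each $T'$ has $(\lambda_k+o(1))n$ lost edges. Given $G'$, there are at most
$n^{(\lambda_k+o(1))n}$ choices for these. There are $e^{O(n)}$ choices for the
marks and for the other edges, which join vertices within distance $k$ in $G'$.
So we obtain at least $n^{(\alpha_k-\lambda_k-o(1))n}$ distinct graphs $G'$. Now
let $k$ and $h$ grow slowly with $n$.

\emph{Part 3.} An automorphism of $G_n$ is also an automorphism of $G_n^{(k)}$.
If the latter graph has $q$ components, then following a spanning forest shows
that it has at most $n^qk^n$ automorphisms. As $n\to\infty$, the ratio $q/n$
tends to the expected reciprocal of the size of the root component under
$\mu^k$. This tends to zero as $k\to\infty$. Hence
$n!/|\mathrm{Aut}(G_n)|=n^{(1-o(1))n}$. \qed

\section{A Configuration Model for Chordal Neighborhoods}\label{sec:config}

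This section proves Proposition~\ref{prop:count}. We first show that rematching
ports preserves all depth $h$ neighborhoods, provided that the matching has no
short cycles.

\begin{lem}\label{lem:glue}
There is $g=g(\delta,h)$ with the following property. Take finitely many nodes,
each assigned the type of a maximal clique in some rigid chordal graph of degree
at most $\delta$. Match all their ports in compatible pairs, so that the
resulting multigraph $H$ has no cycle of length at most $g$. Then the glued
graph $X$ is rigid and locally chordal, and $H(X)=H$. In particular, each node
is a maximal clique of $X$ of its assigned type.
\end{lem}

\begin{proof}
Suppose first that $H$ is a tree, possibly infinite. The nodes containing a
vertex $v$ of $X$ form a subtree $S_v$. Two vertices are adjacent exactly when
their subtrees meet. Hence $X$ is chordal, and by the Helly property of subtrees
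every finite clique lies in a node \cite{Gol}.

The type assigned to a node prescribes a depth $h$ rooted neighborhood for each
of its vertices. The prescriptions agree across an edge for the vertices of its
label, because both are read from the type of that label. So each vertex $v$ has
a well-defined prescribed neighborhood $\theta(v)$.

\emph{Step 1: $B_1(v)$ is the depth one part of $\theta(v)$.} Let $H^v$ be the
tree of Lemma~\ref{lem:tree} for the root of $\theta(v)$. Map each node of $S_v$
to the maximal clique of $\theta(v)$ with the same colors. The ports of that
node whose labels contain $v$ correspond bijectively to the ports of its image
in $H^v$. The class of an edge determines the color sets of both its end nodes.
So this map is a covering $S_v\to H^v$. Since $H^v$ is a tree, the map is an
isomorphism.

Let $x$ be a neighbor of the root in $\theta(v)$. By Lemma~\ref{lem:tree}, the
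nodes of $H^v$ containing $x$ are connected by edges whose labels contain $x$.
So all vertices with the color of $x$ in nodes of $S_v$ are identified. The
neighbors of $v$ thus correspond, by color, to those of the root. By the Helly
property, two of them are adjacent exactly when they share a node of $S_v$. This
proves Step 1. It also shows that the nodes are the maximal cliques of $X$, and
that the edges of $H$ are those specified in Section~\ref{sec:junction}.

\emph{Step 2: each node $M$ has its assigned type.} Let $M'$ be a clique of that
type in a rigid chordal graph $X'$. Adjacent vertices $u,v$ of $X$ share a node.
Hence the depth $h-1$ part of $\theta(u)$ agrees with the ball of radius $h-1$
around the corresponding vertex of $\theta(v)$. Now take walks of length
$k\le h-1$ from $M$ and from $M'$ with the same sequence of colors, ending at
$x$ and $x'$. By induction on $k$, $\theta(x)$ agrees with the neighborhood of
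$x'$ to depth $h-k$. By Step 1, $B_1(x)\cong B_1(x')$.

It remains to see that, in a chordal graph, the ball $B=B_k(M)$ and the colored
balls $B_1(x)$ for $x\in B$ determine $B_{k+1}(M)$. Since $B$ is connected, we
have two facts.
\begin{enumerate}
\item[(a)] The neighbors in $B$ of a vertex $z\notin B$ induce a connected
 graph.
\item[(b)] If $z,z'\notin B$ are adjacent and both have neighbors in $B$, then
 they have a common neighbor in $B$.
\end{enumerate}
If (a) failed, a shortest path in $B$ joining two different components would
form, with $z$, an induced cycle of length at least four. If (b) failed, a
shortest path in $B$ from the neighbors of $z$ to those of $z'$ would form such
a cycle with $z$ and $z'$.

Represent a vertex at distance $k+1$ by a pair $(x,i)$, where $x\in B$ is a
neighbor of it and $i$ is its color. By (a), equality of the represented
vertices is generated by the equalities between $(x,i)$ and $(y,i)$ with $x$
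adjacent to $y$. These can be read in $B_1(x)$. By (b), every edge between two
new vertices also lies in some $B_1(x)$. Induction on $k$ now gives
$(B_h(M),M)\cong(B_h(M'),M')$.

\emph{Step 3: finite $H$.} Apply Steps 1 and 2 to the universal cover of each
component of $H$. By Step 1, each $S_v$ has at most $2^\delta$ nodes. So
$B_{h+1}(M)$, with the nodes and edges of $H$ that involve it, depends only on a
ball in $H$ whose radius is bounded in terms of $\delta$ and $h$. For large $g$,
this ball is the same as in the universal cover, and the conclusions of Steps 1
and 2 carry over. Finally, two vertices within distance $2h+1$ lie in a common
$B_h(M)$. So $X$ is rigid and locally chordal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Give $\nu$ independent uniform base colors in $\mathbb F_K$. Choose the second
coordinates as in Section~\ref{sec:color}, greedily in the order of independent
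uniform weights. This is well defined, because almost surely a graph of bounded
degree has no infinite path of decreasing weights. We obtain a unimodular law on
rigid chordal graphs, whose type densities $\hat p$ satisfy the hypotheses of
Lemma~\ref{lem:color}. Until the last paragraph, types are colored types of
positive density.

\emph{Choosing the nodes.} We need numbers $N_\sigma$ of nodes of each maximal
type such that every class has equally many incoming and outgoing ports. These
conditions are homogeneous linear equations with integer coefficients. By mass
transport, the positive vector $(\hat p_\sigma)$ solves them. The integer
solutions form a lattice of full rank in the space of real solutions, so there
are solutions with $N_\sigma=n\hat p_\sigma+O(1)$.

Count each clique at the first maximal clique that contains it. This expresses
the number $N_\tau$ of cliques of any type as a fixed linear function of
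$(N_\sigma)$. By mass transport, the same function takes $(\hat p_\sigma)$ to
$\hat p_\tau$. So $N_\tau=n\hat p_\tau+O(1)$, and the number of vertices is
$n'=n+O(1)$. Replacing $n$ by $n$ minus a constant in this choice, we may assume
that $n'\le n$.

\emph{Counting the matchings.} Number the nodes of each type. A class $(\tau,j)$
has $n\hat p_\tau+O(1)$ ports in each direction. So the number of matchings is
$\prod_{\tau:\kappa_\tau\ge2}N_\tau!^{\,\kappa_\tau-1}$, up to a factor
$n^{O(1)}$.

Call a cycle \emph{short} if its length is at most $g$. Each class has
$\Theta(n)$ edges and each node has $O(1)$ ports. A uniform matching therefore
has $O(1)$ short cycles in expectation, and at least half of all matchings have
$O(1)$ short cycles.

In such a matching, take an edge $e$ on a short cycle. Take an edge $e'$ of the
same class at distance greater than $g$ from every short cycle, and exchange the
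incoming ports of $e$ and $e'$. This destroys a short cycle. A new short cycle
would contain a short path of old edges, either from $e$ to $e'$ or between the
two ends of $e'$ and avoiding $e'$. Both are impossible. So $O(1)$ exchanges
remove all short cycles. Each exchange can be undone in $O(n^2)$ ways. Hence at
least a fraction $n^{-O(1)}$ of all matchings have no short cycle.

\emph{Counting the graphs.} Glue such a matching, and label the vertices by
$[n']$ in any of $n'!$ ways. By Lemma~\ref{lem:glue}, the result has $N_\tau$
cliques of each type $\tau$. Moreover, the labeled graph and the numbering of
its maximal cliques determine both the matching and the labeling. So each
labeled graph arises at most $\prod_{\sigma:\kappa_\sigma=0}N_\sigma!$ times.
Add $n-n'$ isolated vertices with a fixed mark of positive probability. We have
produced at least
\[
 n^{-O(1)}\,n!\prod_\tau N_\tau!^{\,\kappa_\tau-1}
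 =\exp\bigl(c_n\log n+nJ(\hat p)-O(\log n)\bigr)
\]
colored graphs, where we used Stirling's formula and Lemma~\ref{lem:euler}(2).

These graphs all have the same color frequencies, which converge to the law of
the root color. That law has entropy at most $\log K+O(K^{-1}\log K)$.
Forgetting the colors therefore divides the count by at most
$\exp\bigl(n\log K+O(nK^{-1}\log K)+o(n)\bigr)$. By Lemma~\ref{lem:color}, the
proposition follows once $K$ is large enough.
\end{proof}

\end{document}
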